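# No Short-Range Singlet Phase in the Two Dimensional Anderson-Hubbard Model with Off-Diagonal Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Hubbard model on the square lattice with random nearest-neighbor hopping is treated by rigorous methods. Simulations of small lattices have indicated that strong hopping disorder replaces antiferromagnetic order by a paramagnet of local singlets. We prove that there is no phase with a finite magnetic correlation length, for any repulsion $U>0$ and any width of the hopping distribution. The disorder-averaged ground state spin correlation admits no exponential or stretched exponential bound uniform in the system size. At temperature $T>0$, a correlation length $\xi$ forces the uniform susceptibility to exceed ${\rm const}/[T\xi^6\ln^2(\xi/T)]$. Short-range correlations at low temperature therefore require an almost Curie-like response.

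## I. Introduction

Random bonds compete with antiferromagnetic long range order (AFLRO) because two spins joined by a strong bond tend to form a singlet. A simple electronic setting for this competition is the Anderson-Hubbard model with off-diagonal disorder,

$$H=\sum_{\langle xy\rangle,s}t_{xy}(c^\dagger_{xs}c_{ys}+{\rm h.c.})+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),\tag{1}$$

on a periodic $L\times L$ lattice with $L$ even and $N=L^2$ sites.

Ulmke and Scalettar [1] simulated (1) at $U=4t$ on up to $10\times10$ sites, with hoppings uniform in an interval of width $\Delta$. They located the loss of AFLRO at $\Delta_c\approx1.4t$, attributed it to singlet formation, and observed an enhanced uniform susceptibility beyond it. Constrained path simulations supported this threshold [2], and a similar transition was reported for the Heisenberg model [3]. Larger Heisenberg simulations later found order at every finite disorder strength [4].

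Kimchi, Nahum and Senthil [5] proposed that the Lieb-Schultz-Mattis constraint [6] survives when translation symmetry holds only on average. They bounded the decay of spin correlations in chains and conjectured gapless spin excitations in two dimensions. Subsequent work gives an anomaly argument for slowly decaying correlations [7], and a theorem for ensembles assumed to be nearly gapped, applied to chains [8]. For the Hubbard model at large $U$, a charge gap is now proved on any graph [9]. AFLRO is proved at large $U$ for uniform hopping in two dimensions and nearly uniform hopping in three [10]. None of these results decides the magnetic state of (1) at strong disorder.

Two questions are answered here:

- Can hopping disorder produce a ground state with a finite correlation length?
- How large must the uniform susceptibility be if magnetic correlations are short ranged?

We choose energy units with $|t_{xy}|\le1$. The real hoppings are either independent and identically distributed, or products $u_xu_y$ of independent, identically distributed site variables. For the ground state we also assume

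$${\rm Prob}(|t_{xy}|<\delta)\le{\rm const}\cdot\delta^\gamma\quad\text{for some }\gamma>0\text{ and all }\delta>0.\tag{2}$$

This covers the uniform distribution of Ref. [1] at every $\Delta$, and its binary alloy at every $\Delta'<2t$.

Let $\varepsilon_x=(-1)^{x_1+x_2}$ and $m_x=n_{x\uparrow}-n_{x\downarrow}$. Let $|r|$ be the maximum norm on the torus and $\mathbb E$ the disorder average. At inverse temperature $\beta=1/T$ define

$$C_\beta(x,y)=\varepsilon_x\varepsilon_y\langle m_xm_y\rangle,\qquad\bar C_\beta(r)=\mathbb E\,C_\beta(0,r),\qquad\chi_u=\frac\beta N\,\mathbb E\Big\langle\Big(\sum_xm_x\Big)^2\Big\rangle .$$

The index $\beta=\infty$ refers to the half-filled ground state.

**Theorem 1.** *Let $U>0$ and assume (2). There are $k$ and $L_0$, depending only on $U$ and the distribution, such that for every even $L\ge L_0$ and every $1\le\ell\le L$ at least one of the following holds:*

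(i) $\bar C_\infty(r)\ge L^{-k}$ *for some* $|r|>\ell$;

(ii) $\bar C_\infty(r)\ge L^{-k\ell}$ *for some* $|r|\ge L/12$.

*In particular, for every $0<a<1$ and all large even $L$, there is an $r$ with*

$$|r|\ge L^{a/2},\qquad\bar C_\infty(r)\ge e^{-|r|^a}.\tag{3}$$

**Theorem 2.** *For every $U>0$ there is a $c>0$ with the following property. Let $\beta,C_0,\xi\ge1$, and let $L\ge c^{-1}\xi\ln(2C_0\beta\xi)$ be even. If $\bar C_\beta(r)\le C_0e^{-|r|/\xi}$ for all $r$, then*

$$T\chi_u\ \ge\ \frac{c}{C_0\,\xi^6\ln^2(2C_0\beta\xi)} .\tag{4}$$

Neither theorem assumes a gap, strong coupling or weak disorder. Section II develops the tools, Sec. III proves Theorem 2, and Sec. IV proves Theorem 1.

## II. Analytical Method

In this section $H$ has fixed real hoppings $|t_{xy}|\le1$ on a finite bipartite graph of degree at most four, with sublattice signs $\varepsilon_x$, and $\beta\ge1$. The symbol $\lesssim$ hides a constant that depends at most on $U$. We write

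$$G(x,y;\tau)=\varepsilon_x\varepsilon_y\langle m_x(\tau)m_y\rangle,\qquad\chi(X,Y)=\sum_{x\in X,\,y\in Y}\int_0^\beta G(x,y;\tau)\,d\tau .$$

By Hölder's inequality $|G|\le1$.

### A. Spin reflection positivity

Following Lieb [11], substitute $c_{x\downarrow}\to\varepsilon_xc^\dagger_{x\downarrow}$ and regard states as matrices $W$ on the spinless Fock space, with the Hilbert-Schmidt inner product. Then

$$HW=KW+WK-U\sum_xn_xWn_x,\qquad m_xW=n_xW+Wn_x-W,$$

where $K$ is the spinless hopping operator plus $\frac U2\sum_x(n_x-\frac14)$.

Put $\Phi_O(W)=OWO^\dagger$. Sums and integrals of such maps are called completely positive (CP). A CP map has nonnegative trace, since ${\rm Tr}\,\Phi_O=|{\rm Tr}\,O|^2$. The Dyson series in the last term of $H$ shows that $e^{-\tau H}$ is CP. Moreover

$$\varepsilon_x\varepsilon_yS_x^+S_y^-=\Phi_{c_x^\dagger c_y}.$$

Hence $C_\beta\ge0$, the known antiferromagnetic sign rule [12].

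The operator $-(N_\uparrow-N/2)(N_\downarrow-N/2)$ is also of the form $\Phi_O$, so $N_\uparrow$ and $N_\downarrow$ are negatively correlated. This gives

$$v:=N^{-1}\,\mathbb E\langle(N_\uparrow-N/2)^2\rangle\le\tfrac12T\chi_u .\tag{5}$$

### B. Lee-Yang property

Lee-Yang theorems for the bipartite Hubbard model appear in Refs. [10,13]. We need a form that allows time-ordered insertions and complex hopping. Its proof combines the indefinite metric of Ref. [14] with Asano contraction [15].

For $s=\pm1$ let $\sigma_{xs}=\varepsilon_xs(2n_{xs}-1)$. Then $\varepsilon_xm_x=\frac12(\sigma_{x+}+\sigma_{x-})$, and the interaction is $-\frac U4\sum_x\sigma_{x+}\sigma_{x-}$. Particle-hole symmetry gives $\langle\sigma_{xs}\rangle=0$.

On one-particle space let $\eta={\rm diag}(\varepsilon_xs)$. For a matrix $a$ put $\hat a=c^\dagger ac-\frac12{\rm Tr}\,a$. Call $a$ *admissible* if $\eta a+a^\dagger\eta\ge0$, and *strictly admissible* if this matrix is positive definite.

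Let $\mathcal S$ be the closure of the set of scalar multiples of products of

- factors $e^{\hat a}$ with $a$ admissible, and
- factors $e^{J\sigma_{x+}\sigma_{x-}}$ with $J\ge0$.

This is a semigroup. The hopping matrix anticommutes with $\eta$, so $e^{-\tau H}\in\mathcal S$ by the Trotter formula.

A *source* is either some $\sigma_{xs}$, or an operator $\hat a$ with $a^2=0$ and $\eta a\ge0$ of rank one. In the second case $\hat a^2=0$. Every source $B$ satisfies $e^{wB}\in\mathcal S$ for ${\rm Re}\,w\ge0$.

**Lemma 1.** (a) *If $V(w)\in\mathcal S\setminus\{0\}$ is analytic on a connected open subset of $\mathbb C^n$, then ${\rm Tr}\,V(w)$ has no zeros or vanishes identically.*

(b) *If $V\in\mathcal S$, ${\rm Tr}\,V\ne0$ and $B$ is a source, then ${\rm Re}[{\rm Tr}(BV)/{\rm Tr}\,V]\ge0$.*

*Proof.* We claim that ${\rm Tr}(Ve^{\hat b})\neq0$ for nonzero $V\in\mathcal S$ and strictly admissible $b$.

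This property passes to nonzero limits of $V$. Indeed, by Hurwitz's theorem the limiting function of $b$ is zero-free or identically zero. The second case forces $V=0$, because the operators $e^{\hat b}$ span all number-conserving operators: the exterior powers are inequivalent irreducible representations of the linear group.

It therefore suffices to treat products. Without interaction factors, the trace is a nonzero multiple of $\det(1+g)$, where $g$ is the product of the one-particle exponentials. Admissibility gives $g^\dagger\eta g>\eta$, so $-1$ is not an eigenvalue of $g$.

Now induct on the number of interaction factors. Write one of them as $e^J(\Pi_0+q\Pi_1+\Pi_2)$, where $q=e^{-2J}$ and $\Pi_j$ projects on $\sigma_{x+}+\sigma_{x-}=2-2j$. Replace it by $\Pi_0+z\Pi_1+z^2\Pi_2$. By induction the trace is nonzero for $0<|z|\le1$, and by the limit property also at $z=0$. It therefore equals $g_0(1+r_1z)(1+r_2z)$ with $g_0\ne0$ and $|r_i|<1$. The original trace is

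$$\tfrac12e^Jg_0\big[(1+q)(1+r_1)(1+r_2)+(1-q)(1-r_1)(1-r_2)\big].$$

This is nonzero, because each $(1-r_i)/(1+r_i)$ has positive real part and so their product is not a negative number. The claim follows.

Part (a) follows from Hurwitz's theorem with $b=\delta\eta$ and $\delta\downarrow0$.

For (b), continuity lets us take $V$ to be a product ending in $e^{\hat b}$. If $B^2=0$, then ${\rm Tr}[(1+wB)V]\ne0$ for ${\rm Re}\,w\ge0$, which gives the assertion. If $B=\sigma_{xs}$, let $f_\pm={\rm Tr}[\frac12(1\pm B)V]$. Then $f_++zf_-\ne0$ for $|z|\le1$. Hence $|f_-|<|f_+|$, and ${\rm Re}[(f_+-f_-)/(f_++f_-)]>0$. ∎

We use two standard consequences of the Herglotz representation. Let $g$ be analytic with ${\rm Re}\,g\ge0$ on ${\rm Re}\,z>0$, and analytic at $0$ with $g(0)=0$. Then $g'(0)\ge0$ and

$$|g(z)|\le g'(0)\,|z|^2/{\rm Re}\,z .\tag{6}$$

Indeed, unless $g\equiv0$, the function $1/g(z)-1/(g'(0)z)$ has nonnegative real part.

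Suppose in addition that $g$ is odd, real and meromorphic, with no pole in $|z|<\rho$. Then $g(z)=\alpha z+\sum_jr_jz/(z^2+\rho_j^2)$ with $\alpha,r_j\ge0$ and $\rho_j\ge\rho$. Consequently

$$g'(0)\le(1+z^2/\rho^2)\,g(z)/z\qquad(z>0).\tag{7}$$

Apply $g'(0)\ge0$ to $g=\langle\sigma_{xs}(\tau)e^{z\sigma_{ys'}}\rangle/\langle e^{z\sigma_{ys'}}\rangle$. Since $4G$ is the sum of four such derivatives,

$$0\le\langle\sigma_{xs}(\tau)\sigma_{ys'}\rangle\le4G(x,y;\tau).\tag{8}$$

### C. Response and locality

The static response is controlled by the equal-time correlation.

**Lemma 2.** *For $U>0$, $\ \chi(x,y)\le3(1+1/U)^{1/3}\beta\,C_\beta(x,y)^{1/6}$.*

*Proof.* Let $R_x^\pm=\varepsilon_xS_x^\pm$. A global spin rotation turns these operators into $\varepsilon_x(S_x^z\pm iS_x^x)$. The latter are sources, with $\eta a=\frac12(1\mp\tau^y)$ on site $x$, where $\tau^y$ is a Pauli matrix. By Lemma 1(a),

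$$p=\big\langle[(1+w_1R_y^+)(1+w_2R_y^-)](\tau)\,(1+w_3R_x^+)(1+w_4R_y^-)\big\rangle$$

has no zero when all ${\rm Re}\,w_i>0$.

Put $C=C_\beta(x,y)$, $g_1=\frac12G(x,y;\tau)$, $g_2=\frac12G(y,y;\tau)$ and $P=S_y^+S_y^-=\Phi_{n_y}$. Put also $I(\tau)=\langle P(\tau)R_x^+R_y^-\rangle\ge0$. Spin symmetry gives

$$p=1+g_1w_2w_3+g_2w_1w_4+\tfrac12Cw_3w_4+\langle P\rangle w_1w_2+I\,w_1w_2w_3w_4 .$$

The Schwarz inequality gives $G(y,y;\tau)\ge G(x,y;\tau)^2$. If $g_1>0$, choose

$$(w_1,w_2,w_3,w_4)=(e^{-i\theta}/2,\ e^{i\theta},\ e^{i\theta}/g_1,\ 2e^{-i\theta}/g_2).$$

Then $p=1+2\cos2\theta+\frac12\langle P\rangle+(C+I)/(g_1g_2)$. This is real, positive at $\theta=0$, and nonzero for $|\theta|<\pi/2$. It is therefore nonnegative at $\theta=\pi/2$. Thus $g_1g_2\le2(C+I)$, and

$$G(x,y;\tau)^3\le8[C+I(\tau)].$$

To bound $I$, consider $f(u)={\rm Tr}[e^{-\beta(H-uP)}R_x^+R_y^-]/{\rm Tr}\,e^{-\beta H}$. We have $f(0)=C/2$, $f'(0)=\int_0^\beta I\,d\tau$ and $f(1/\beta)\le e$. The CP expansion gives $f(u)=\sum_jf_j(1+u/U)^j$ with $f_j\ge0$.

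Set $\vartheta=\ln(1+1/(\beta U))\ge1/(1+\beta U)$ and use $j\le e^{\vartheta j/2}/\vartheta$. The Schwarz inequality yields

$$f'(0)\le(U\vartheta)^{-1}\sqrt{f(0)f(1/\beta)}\le2(\beta+1/U)\sqrt C .$$

Hence $\int_0^\beta G^3d\tau\le24\beta(1+1/U)\sqrt C$, and Hölder's inequality completes the proof. ∎

The next lemma says that bonds may be cut or reconnected wherever the spin response is small. As in Ref. [10], we polarize a wall with a field. Here the field is removed again.

**Lemma 3.** *Let $H$ and $H'$ differ only in hoppings on bonds with both ends in a set $Y$. For every set $X$,*

$$\chi'(X,Y)\lesssim(\beta|Y|)^2\chi(X,Y).\tag{9}$$

*If $A=\sum_{x\in X}a_x\sigma_{x+}$ with $0\le a_x\le2\pi$, and ${\rm Re}\,z>0$, then*

$$|\langle e^{zA}\rangle'-\langle e^{zA}\rangle|\lesssim\frac{|z|^2}{{\rm Re}\,z}\,e^{\|A\|{\rm Re}\,z}\,(\beta|Y|)^2\chi(X,Y).\tag{10}$$

*Proof.* Let

$$H(\lambda,\zeta)=H+\zeta(H'-H)-\lambda\sum_{y\in Y}\varepsilon_ym_y .$$

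The difference of the hopping matrices is supported in $Y$ and has norm at most $8$. The one-body part of $-H(\lambda,\zeta)$ is therefore admissible for ${\rm Re}\,\lambda>8|{\rm Im}\,\zeta|$. By Lemma 1, the expectation $\mu(\lambda,\zeta)$ of $\sum_{x\in X}\varepsilon_xm_x$ is analytic there and has nonnegative real part. Harnack's inequality in the strip $|{\rm Im}\,\zeta|<1$, followed by (6), gives

$$\mu(8,\zeta)\lesssim\mu(8,0)\le8\chi(X,Y)\qquad(0\le\zeta\le1).$$

For real $\zeta$, the function $\mu$ is odd in $\lambda$. Its derivative at $0$ is the susceptibility $\chi_\zeta(X,Y)$ of $H(0,\zeta)$. The Dyson series and Hölder's inequality give $|Z(\lambda)/Z(0)-1|\le e^{\beta|Y||\lambda|}-1$ for the partition function. Thus (7) applies with $\rho=\ln2/(\beta|Y|)$. This proves (9), and the same bound for every $\chi_\zeta$ with $0\le\zeta\le1$.

Now set $\lambda=0$ and fix such a $\zeta$. For a bond operator $k=c^\dagger_{xs}c_{ys}+{\rm h.c.}$, both operators

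$$B_\pm=\tfrac12(\sigma_{xs}+\sigma_{ys})\pm ik$$

are sources, and $\langle B_\pm\rangle$ is imaginary. So (6) applies to

$$g_\pm(z)=\langle B_\pm(\tau)e^{zA}\rangle/\langle e^{zA}\rangle-\langle B_\pm\rangle .$$

Bounding $g_+-g_-$ by $|g_+|+|g_-|$ gives

$$|\langle k(\tau)e^{zA}\rangle-\langle k\rangle\langle e^{zA}\rangle|\le\frac{|z|^2}{2\,{\rm Re}\,z}\,e^{\|A\|{\rm Re}\,z}\,\langle(\sigma_{xs}+\sigma_{ys})(\tau)A\rangle .$$

The derivative $\partial_\zeta\langle e^{zA}\rangle$ is the time integral of these covariances, summed over the changed bonds and both spins with bounded coefficients. Use (8) and the bound on $\chi_\zeta$, and integrate over $\zeta$. ∎

## III. Off-diagonal Disorder at Finite Temperature

Let $\chi_R$ be the susceptibility between the center and the boundary $\{|x|=R\}$ of the isolated box $\{|x|\le R\}$. Cutting this box out of the torus, Lemmas 2 and 3 give

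$$\chi_R\lesssim\beta^3R^2\sum_{R\le|y|\le R+1}C_\beta(0,y)^{1/6}.\tag{11}$$

Put $D=1+\sum_r|r|^2\bar C_\beta(r)$. Both theorems rest on the following finite-size criterion.

**Proposition 4.** *There is a $c_0>0$, depending at most on $U$, with the following property. If $R\ge2$, $L>10R$ and*

$$\mathbb E\min\{1,(\beta DR)^{12}\chi_R\}\le c_0(DR)^{-12},\tag{12}$$

*then*

$$v+\sum_{|r|>2R+1}\bar C_\beta(r)\ge\frac{c_0}{DR^2}.\tag{13}$$

The idea is to move the local correlations onto a bipartite torus whose cross section has an odd number of sites. There, small spin fluctuations would break translation symmetry, as they do in one dimension [6,16].

*Proof.* Suppose that (12) holds and (13) fails.

*The auxiliary torus.* Set

$$n=10R+1,\qquad b=\lceil4000\,nD\rceil,\qquad n'=b+7R .$$

Let $\Lambda'$ be $\mathbb Z^2$ modulo the periods $(n,n)$ and $(n',-n')$. It is bipartite and has $N'=2nn'\lesssim DR^2$ sites. Boxes of radius $4R+1$ embed in it. The index $j(x)=x_1-x_2\pmod{2n'}$ divides it into layers of $n$ sites each. Put the same disorder ensemble on $\Lambda'$, and mark its expectations with a prime.

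Let $\chi_R^{(x)}$ be the box susceptibility centered at $x\in\Lambda'$. Apply (9), starting from the system with that box cut out. This gives

$$\chi'(x,\{y:|y-x|\ge R\})\lesssim(\beta N')^2\chi_R^{(x)}.\tag{14}$$

Call a random error *small* if its modulus is $\lesssim\min\{1,(\beta N')^6\sum_x\chi_R^{(x)}\}$. By (12) and the subadditivity of $\min\{1,\cdot\}$, the mean modulus of a small error is $\lesssim c_0/N'^2$.

*Pair correlations.* Let $s_x=n_{x\uparrow}-\frac12=\frac12\varepsilon_x\sigma_{x+}$. On the original torus put $q(r)=\mathbb E\langle s_0s_r\rangle$. Then $\sum_rq(r)=v$, and $|q(r)|\le\bar C_\beta(r)$ by (8). The bound (10) applies to $\langle s_xs_y\rangle$ because

$$\langle e^{\sigma_{x+}+\sigma_{y+}}\rangle=\cosh^21+\sinh^21\,\langle\sigma_{x+}\sigma_{y+}\rangle .$$

If $|x-y|>2R+1$, cut out the box of radius $R$ about $x$. Both $x$ and $y$ are at distance at least $R$ from the cut bonds, and their correlation vanishes after the cut. By (10) and (14), $\langle s_xs_y\rangle'$ is small.

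If $|x-y|\le2R+1$, cut out the box of radius $4R$ about $x$. Again the change in $\langle s_xs_y\rangle'$ is small. By (9) and (14), the susceptibility between $\{x,y\}$ and the boundary of the isolated box is $\lesssim(\beta N')^4(\chi_R^{(x)}+\chi_R^{(y)})$. Place this box in the original torus and reconnect it. By (10) the change is small once more, uniformly in $L$. Therefore

$$\big|\mathbb E\langle s_xs_y\rangle'-q(y-x)\,\mathbf 1_{|y-x|\le2R+1}\big|\lesssim c_0/N'^2.\tag{15}$$

*A nearly conserved twist.* For $p\in\{6R,6R+1\}$ let $\phi_p$ be the following function of the layer index. It rises linearly from $0$ to $1$ on $0\le j\le b$. It equals $1$ on the $p$ layers $b\le j\le b+p-1$. It falls linearly to $0$ at $j=2b+p-1$, and vanishes on the remaining layers. Put $Q_p=\sum_x\phi_p(x)s_x$.

We have

$$\sum_x\phi_p(x)\phi_p(x+r)=\sum_x\phi_p(x)^2-\tfrac12\sum_x[\phi_p(x+r)-\phi_p(x)]^2,$$

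and the last sum is at most $8n|r|^2/b$. With (15) this gives

$$\mathbb E\langle Q_p^2\rangle'\le N'\Big[v+\sum_{|r|>2R+1}\bar C_\beta(r)\Big]+\frac{4nD}b+O(c_0)\le0.002$$

when $c_0$ is small enough. Since $\cos u\ge1-u^2/2$,

$${\rm Re}\ \mathbb E\langle e^{2\pi iQ_p}\rangle'\ge0.96 .\tag{16}$$

*Parity.* Each site with $\phi_p=1$ contributes the factor $e^{2\pi is_x}=-1$. Hence

$$e^{2\pi iQ_p}=(-1)^{np}O_1O_2,$$

where $O_1$ and $O_2$ are the factors from the two ramps. We can write $O_1O_2=e^{iA}$ with $A$ as in Lemma 3, by choosing $a_x\equiv\pi\varepsilon_x\phi_p(x)$ modulo $2\pi$ on the ramps. For $z=i+1/(200\pi N')$ we have $\|e^{zA}-e^{iA}\|<0.011$.

Extend each ramp by $2R+1$ layers on both sides. The two resulting strips are disjoint. Cut all bonds that leave them. These bonds are at distance at least $R$ from the ramps. By (10) and (14), the cut changes $\langle O_1O_2\rangle'$ by at most $0.022$ plus a small error.

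After the cut, the thermal expectation factorizes and the two strips have independent disorder. The disorder average is thus a product $o_1o_2$. This product is the same for both values of $p$, because increasing $p$ by one only translates the second strip by $(1,0)$.

For small $c_0$, (16) now gives ${\rm Re}[(-1)^{np}o_1o_2]>0.9$ for two consecutive values of $p$. This is impossible, since $n$ is odd. ∎

*Proof of Theorem 2.* The assumed decay gives $D\lesssim C_0\xi^4$. Choose $R=\lceil c_1\xi\ln(2C_0\beta\xi)\rceil$. By (11) and Jensen's inequality,

$$\mathbb E\,\chi_R\lesssim\beta^3R^3C_0^{1/6}e^{-R/(6\xi)} .$$

If $c_1$ is large enough, depending only on $U$, then (12) holds and the sum in (13) is at most $c_0/(2DR^2)$. The condition on $L$ ensures $L>10R$. By (5) and (13), $T\chi_u\ge2v\ge c_0/(DR^2)$, which is (4). ∎

## IV. Off-diagonal Disorder in the Ground State

To reach zero temperature we show that short-range ground state correlations make the low-temperature fluctuation $v$ too small for (13).

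Assume that all hoppings are nonzero. By Lieb's theorem [11], the sector $N_\uparrow=N_\downarrow=N/2$ has a unique ground state $\psi$. It is a singlet, and its matrix $W$ is positive definite. Let $E_0$ be its energy, and put

$$\mathcal H=H-E_0,\qquad M=\sum_{x,s}\sigma_{xs},\qquad\mathcal A(\tau)=\langle\psi|Me^{-\tau\mathcal H}M|\psi\rangle .$$

The first step uses the singlet condition to write a spin as a sum of spin currents. Related energy bounds on spin currents are used in Ref. [10].

**Lemma 5.** *Fix $U>0$ and $k_1$. There is a $k_2$ such that the following holds for large $N$. If all $|t_{xy}|\ge N^{-k_1}$, $1\le\ell\le L$ and $\tau=N^{k_2\ell}$, then*

$$\mathcal A(\tau)\le N^{-3}+8N\sum_{|x-y|>\ell}C_\infty(x,y)^{1/2}.$$

*Proof.* We work in the above sector, where $\mathcal H\ge0$. The matrix $X=e^{-\tau\mathcal H}MW$ is Hermitian, with $\|X\|\le2N$ and $\langle X,\mathcal HX\rangle\le N^2/\tau$.

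Since $S^\pm_{\rm tot}\psi=0$,

$$m_x\psi=-\sum_{y\ne x}(S_x^+S_y^--S_y^+S_x^-)\psi .$$

Therefore

$$\mathcal A(\tau)\le2\sum_{x\ne y}|J_{xy}|,\qquad J_{xy}=\langle X,(\Phi_O-\Phi_{O^\dagger})W\rangle,\quad O=c_x^\dagger c_y.\tag{17}$$

*Distant pairs.* Write $MW=2(aW+Wa)$ with $a=\sum_z\varepsilon_zn_z$, so that $\|a\|\le N/2$. The matrix $Y=e^{-\tau\mathcal H}\Phi_OW$ is positive semidefinite, has norm at most one, and satisfies ${\rm Tr}(WY)=\frac12C_\infty(x,y)$. By the Schwarz inequality,

$$|{\rm Tr}(aWY)|^2\le{\rm Tr}(aWaY)\,{\rm Tr}(WY)\le\tfrac18N^2C_\infty(x,y).$$

The same holds with $O^\dagger$ in place of $O$. Hence $|J_{xy}|\le4NC_\infty(x,y)^{1/2}$.

*Nearby pairs.* Call an operator $O'$ *$(\nu,s)$-reachable* if $\nu^2\mathcal Q-\Phi_{O'}$ is CP for some average $\mathcal Q$ of the maps $e^{-u\mathcal H}$, $0\le u\le s$. Under products, the $\nu$'s multiply and the $s$'s add. Scalar factors multiply $\nu$ by their modulus. Under sums, the $\nu$'s add and the larger $s$ suffices. The last rule holds because an average of maps $\Phi_B$, minus the map of the averaged $B$, is CP.

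Let $K_0=K-E_0/2$, so that $\|K_0\|\lesssim N$. The first two orders of the Dyson series show that $e^{-sK_0}$ is $(1,s)$-reachable, and that

$$n_x^{(s)}=\frac1s\int_0^se^{-(s-u)K_0}\,n_x\,e^{-uK_0}\,du$$

is $((Us)^{-1/2},s)$-reachable. Also $\|n_x^{(s)}-n_x\|\le e^{s\|K_0\|}-1$.

For a bond $xy$, and $s_1,s_2\le1/N$,

$$t_{xy}c_x^\dagger c_y=-\frac1{s_1}\,n_x^{(s_2)}(1-n_y^{(s_2)})\,e^{-s_1K_0}\,(1-n_x^{(s_2)})n_y^{(s_2)}+O\big(s_1N^2+s_2N/s_1\big).$$

Choose $s_1$ and $s_2$ as suitable inverse powers of $N$. Then $c_x^\dagger c_y$ lies within $N^{-10}$ of an $(N^{k_3},5)$-reachable operator, with $k_3$ independent of $N$. The same holds for the unitary $1-n_x-n_y+c_x^\dagger c_y+c_y^\dagger c_x$, which exchanges the two sites.

For $|x-y|\le\ell$, the operator $O=c_x^\dagger c_y$ is a product of at most $4\ell$ such hops and exchanges. It therefore lies within $N^{-9}$ of an operator $O'$ that is $(\nu,s)$-reachable with $\nu=N^{4k_3\ell}$ and $s=20\ell$.

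For a CP map $\Psi$ and any matrix $Z$, the singular value decomposition gives Lieb's inequality

$$|\langle Z,\Psi Z\rangle|\le\tfrac12\langle|Z|,\Psi|Z|\rangle+\tfrac12\langle|Z^\dagger|,\Psi|Z^\dagger|\rangle .$$

Take $Z=W+iX$ and $z=\langle Z,\Phi_{O'}Z\rangle$. Apply the inequality to $\Phi_{O'}$ and to $\nu^2\mathcal Q-\Phi_{O'}$, and add the results. Since $\mathcal Q\le1$,

$$|z|-{\rm Re}\,z\le\nu^2\langle Z,(1-\mathcal Q)Z\rangle\le\nu^2s\langle X,\mathcal HX\rangle\le\nu^2sN^2/\tau .$$

Now $|z|\lesssim N^2$, $({\rm Im}\,z)^2\le2|z|(|z|-{\rm Re}\,z)$, and ${\rm Im}\,z=-J_{xy}+O(N^{-8})$. For large $k_2$ it follows that $|J_{xy}|\lesssim N^{-8}$. Inserting the two estimates in (17) proves the lemma. ∎

The second step converts a small autocorrelation into a bound on the whole spectrum. Gap bounds from the Lee-Yang property in a nonzero field are known [17]. The following bound holds at zero field.

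**Lemma 6.** *With the trace taken over the full Fock space,*

$${\rm Tr}\,e^{-2\tau\mathcal H}\le\exp[20N^2\mathcal A(\tau)].$$

*Proof.* Put $\Theta=e^{-\tau\mathcal H}$ and $\Omega(q)=\prod_{x,s}(1+q\sigma_{xs})$. Then $\Omega(q)\in\mathcal S$ for ${\rm Re}\,q>0$, and $\Omega(1)=4^N|\mathcal N\rangle\langle\mathcal N|$, where $\mathcal N$ is the Néel state. The overlap $\langle\mathcal N|\psi\rangle$ is a diagonal entry of $W$, so it is nonzero. Hence $|\psi\rangle\langle\psi|\in\mathcal S$, as a limit of multiples of $e^{-u\mathcal H}\Omega(1)e^{-u\mathcal H}$.

By Lemma 1, both functions

$$\mu_1(q)=\frac{\langle\psi|\Omega(q)\Theta M\Theta\,\Omega(q)|\psi\rangle}{\langle\psi|\Omega(q)\Theta^2\Omega(q)|\psi\rangle},\qquad\mu_2(q)=\frac{{\rm Tr}[\Omega(q)\Theta M\Theta]}{{\rm Tr}[\Omega(q)\Theta^2]}$$

have nonnegative real part for ${\rm Re}\,q>0$. They are odd by spin-flip symmetry, and they agree at $q=1$. By (6), $\mu_1(1)\le\mu_1'(0)=2\mathcal A(\tau)$. The function $\mu_2$ has no pole in $|q|<1/(3N)$, since there $(1+|q|)^{2N}-1<1$. So (7) gives

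$$\alpha:=\mu_2'(0)=\frac{{\rm Tr}(M\Theta M\Theta)}{{\rm Tr}\,\Theta^2}\le20N^2\mathcal A(\tau).$$

Next let $f(p,q)={\rm Tr}[\Omega(p)\Theta\,\Omega(q)\Theta]/{\rm Tr}\,\Theta^2$. This polynomial is real and even, and it has no zeros for ${\rm Re}\,p,{\rm Re}\,q>0$. Thus $f(-ix,-iy)$ is a real polynomial with no zeros for ${\rm Im}\,x,{\rm Im}\,y>0$.

Every such polynomial in two variables has the form $\pm\det(xA_1+yA_2+A_0)$, with real symmetric matrices and $A_1,A_2\ge0$. This is the form of the Helton-Vinnikov theorem given in Ref. [18]. Since $f(0,0)=1$, the matrix $A_0$ is invertible. With $\Gamma_{jk}=A_j^{1/2}A_0^{-1}A_k^{1/2}$ we obtain

$$f(p,q)=\det\begin{pmatrix}1+ip\Gamma_{11}&ip\Gamma_{12}\\ iq\Gamma_{21}&1+iq\Gamma_{22}\end{pmatrix},\qquad\alpha=\partial_p\partial_q\ln f(0,0)=\|\Gamma_{12}\|_{\rm HS}^2 .$$

Take a Schur complement, and use $\|(1+i\Gamma_{jj})^{-1}\|\le1$ and $|\det(1+B)|\le e^{\|B\|_1}$. This gives

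$$\frac{f(1,1)}{f(1,0)f(0,1)}=\det\big[1+(1+i\Gamma_{22})^{-1}\Gamma_{21}(1+i\Gamma_{11})^{-1}\Gamma_{12}\big]\le e^\alpha .$$

The left side equals ${\rm Tr}\,\Theta^2\cdot\langle\mathcal N|\Theta|\mathcal N\rangle^2/\langle\mathcal N|\Theta^2|\mathcal N\rangle^2$. This is at least ${\rm Tr}\,\Theta^2$, because $0\le\Theta\le1$ in the sector of $\mathcal N$. ∎

*Proof of Theorem 1.* Suppose that (i) and (ii) both fail, with $k$ and then $L$ large.

By (2) we can fix $k_1$ so that all $|t_{xy}|\ge N^{-k_1}$ outside an event of probability $N^{-40}$. Take $\tau=N^{k_2\ell}$ from Lemma 5. The constant $k_2$ does not depend on $k$.

Since (i) fails, Jensen's and Markov's inequalities show that for $k\ge200$ the last term in Lemma 5 is at most $N^{-3}$ outside another event of probability $N^{-40}$. Call a sample *good* if it lies in neither event.

For a good sample, Lemmas 5 and 6 give ${\rm Tr}\,e^{-2\tau\mathcal H}\le5/4$. At $\beta=2N\tau$, all states other than $\psi$ then have total weight at most $4^{-N}$. In particular

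$$C_\beta(x,y)\le C_\infty(x,y)+2\cdot4^{-N}.$$

Apply Proposition 4 at this $\beta$, with $R=\lfloor(L-1)/10\rfloor\ge L/12$. Trivially $D\le N^2$, so $DR\le DR^2\le N^3$. Since (ii) fails, (11) and Jensen's inequality give

$$\mathbb E[\chi_R\mathbf 1_{\rm good}]\lesssim\beta^3R^3\,(L^{-k\ell}+2\cdot4^{-N})^{1/6}.$$

Here $\beta=2N^{k_2\ell+1}$ and $\ell\le L$. If $k$ is large compared with $k_2$, the left side of (12) is at most $3N^{-40}$, including the bad samples. So (12) holds.

On the other hand, $N_\uparrow=N/2$ in $\psi$. The left side of (13) is therefore

$$\lesssim N\,(4^{-N}+N^{-40}+L^{-k\ell}),$$

while its right side is at least $c_0N^{-3}$. This contradiction proves the alternative.

To obtain (3), take $\ell=L^{a/2}$. In case (i), $L^{-k}\ge\exp(-L^{a^2/2})\ge e^{-|r|^a}$ for large $L$. In case (ii), $L^{-k\ell}\ge\exp[-(L/12)^a]\ge e^{-|r|^a}$. ∎

## V. Summary and Conclusions

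Off-diagonal disorder cannot give the half-filled square lattice Hubbard model a ground state with a finite magnetic correlation length. This holds at every $U>0$ and every disorder width, and in particular for $U=4t$ and $\Delta>1.4t$. If AFLRO is lost there, it is replaced neither by a short-range singlet state nor by a Griffiths paramagnet with exponentially decaying average correlations.

Theorem 2 holds uniformly in large $L$. It turns the association between weakened antiferromagnetism and enhanced susceptibility, observed in Ref. [1], into an inequality. If $\xi$ and $C_0$ remain bounded as $T\to0$, then $\chi_u\ge{\rm const}/[T\ln^2(1/T)]$. Conversely, if $\chi_u\le{\rm const}\cdot T^{-\alpha}$ with $\alpha<1$ and $C_0$ is bounded, then

$$\xi(T)\ge{\rm const}\cdot T^{-(1-\alpha)/6}\big/\ln^{1/3}(1/T).$$

The factor $1/T$ in the bound on $\chi_u$ cannot be improved. Theorem 2 does not require (2), so it also covers bond dilution beyond the percolation threshold. There $\xi$ is bounded and $\chi_u\le{\rm const}/T$.

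We have not proved that AFLRO persists at all $\Delta$. Theorem 1 also permits algebraic average correlations, such as those of the random singlet phase found in a related spin model [19]. Our constants are too large for a quantitative comparison with $10\times10$ lattices. Diagonal disorder breaks the particle-hole symmetry used throughout and is not covered.
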